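\documentclass{article}
\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\begin{center}
{\LARGE\bf A hierarchically hyperbolic cubulated group\\[4pt] with no factor system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Shepherd found a cubulation that has no factor system, but the group in that example has a second cubulation that does have one.
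We construct a torsion-free group that is both cubulated and hierarchically hyperbolic, and that has no nontrivial action on any locally finite CAT(0) cube complex with a factor system.
We also show that every cubulated group embeds in a cubulated group with no such action.
\end{abstract}

\section{Introduction}

We call a group \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex, and we call such an action a \emph{cubulation}.
Behrstock--Hagen--Sisto proved that a cubulated group is a hierarchically hyperbolic group (HHG) as soon as one of its cubulations has an invariant factor system \cite{BHS17,BHS19}.
We recall their definition.

\begin{defn}\label{defn:factor}
Let $Z$ be a CAT(0) cube complex.
The two sides of the carrier of a hyperplane are called \emph{combinatorial hyperplanes}, and $\fg_Y$ denotes the gate map (closest point projection) to a convex subcomplex $Y$.
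A \emph{factor system} is a family $\fF$ of nonempty convex subcomplexes of $Z$ for which there are constants $\Delta,\xi$ such that:
\begin{enumerate}
\item $\fF$ contains $Z$, and every parallel copy of a combinatorial hyperplane that is not a single vertex;
\item no vertex lies in more than $\Delta$ members of $\fF$;
\item if $F,F'\in\fF$ and $\fg_F(F')$ has diameter at least $\xi$, then $\fg_F(F')\in\fF$.
\end{enumerate}
\end{defn}

Factor systems exist for virtually special cubulations \cite{BHS17}, and under each of three more general hypotheses due to Hagen--Susse \cite{HS20}.
The first cubulation without one is due to Shepherd \cite[Theorem 1.2]{She}, who attached strips to a product of trees along the axes of an anti-torus.
In that example the defect belongs to the cubulation and not to the group, since removing the strips restores the factor system.
This leaves open whether the method of \cite{BHS17} accounts for all cubulated HHG's, provided that one chooses the cubulation well.
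Our main theorem shows that it does not, even if one gives up both properness and cocompactness.

\begin{thm}\label{thm:main}
There is an infinite torsion-free group $G$ such that:
\begin{enumerate}
\item $G$ is cubulated;
\item $G$ is a hierarchically hyperbolic group;
\item\label{item:trivial} every action of $G$ on a locally finite CAT(0) cube complex with a factor system is trivial.
\end{enumerate}
\end{thm}

Actions are by cubical automorphisms, and the factor system in \ref{item:trivial} need not be invariant.
It follows that no cubulation of $G$, or of any group containing $G$, has a factor system.
Local finiteness is automatic for cubulations, and it is needed in \ref{item:trivial} because every group acts faithfully on a star.
One cannot replace ``hierarchically hyperbolic'' by ``hyperbolic'', since all cubulations of hyperbolic groups have factor systems \cite{HS20}.

Theorem \ref{thm:main} is the case $L=\Z$ of the next result.

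\begin{thm}\label{thm:embed}
Every cubulated group $L$ is a peripheral subgroup of a relatively hyperbolic cubulated group $G$ satisfying Theorem \ref{thm:main}\ref{item:trivial}.
If $L$ is torsion-free then so is $G$, and if $L$ is a HHG then so is $G$.
\end{thm}

The proof has to make something like Shepherd's strips unavoidable.
We use a simple lattice $\G$ in a product of two trees, in two ways.
First, commuting copies of $\G$ can force a hyperplane to be stabilized by a prescribed element, in every action on a locally finite, finite-dimensional complex.
Second, in the presence of a factor system, a halfspace that is fixed by one suitable element of $\G$ is fixed by all of $\G$.
This second fact is a version of Shepherd's argument for arbitrary actions, and it relies on the superrigidity theorem of Chatterji--Fern\'os--Iozzi \cite{CFI16}.
Both facts are proved in Section \ref{sec:halfspaces}.

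In Section \ref{sec:example} we build a compact non-positively curved cube complex of dimension at most six, with fundamental group $G_0$, in which the two facts combine to make a copy of $\G$ act trivially.
The prescribed elements are Morse in the part of $G_0$ that forces them, and this allows us to prove in Section \ref{sec:HHG} that $G_0$ is a HHG.
Section \ref{sec:trivial} passes to a small cancellation quotient of a free product, which is cubulated by a theorem of Martin--Steenbock \cite{MS17}.
Such quotients were used in a similar spirit by Jankiewicz--Wise \cite{JW22}, to obtain a cubulated group that does not virtually split.

Our argument depends on the absence of finite quotients and on having cubes of dimension greater than two.
It does not decide whether a cubulated HHG that is residually finite, or that acts properly and cocompactly on a CAT(0) square complex, must have some cubulation with a factor system.

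\section{Halfspaces fixed by simple lattices}\label{sec:halfspaces}

In this section $Z$ is a locally finite CAT(0) cube complex with a factor system $\fF$.
It is finite-dimensional, as a cube of dimension $d\geq2$ gives $d$ members of $\fF$ through one vertex.
We write $\fh^*$ for the complement of a halfspace $\fh$ and $\hat\fh$ for its hyperplane.
An automorphism $f$ \emph{fixes} $\fh$ if $f\fh=\fh$, and \emph{skewers} $\fh$ if $f^n\fh\subsetneq\fh$ for some $n\geq1$.
In the latter case every $\langle f\rangle$-orbit of vertices meets both $\fh$ and $\fh^*$.

If $A$ acts on $Z$, then $\fh$ is \emph{$A$-deep} if an $A$-orbit has points in $\fh$ arbitrarily far from $\hat\fh$.
By \cite[Proposition 3.2]{CS11}, if $\fh$ and $\fh^*$ are both $A$-deep then some element of $A$ skewers $\fh$.
Part \ref{item:core} of the next lemma is a form of \cite[Proposition 3.5]{CS11}.

\begin{lem}\label{lem:core}
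Let $A$ be a finitely generated group with no proper finite-index subgroups, acting on $Z$.
\begin{enumerate}
\item\label{item:shallow} If neither $\fh$ nor $\fh^*$ is $A$-deep, then $A$ fixes $\fh$. If $A$ has bounded orbits, then it acts trivially.
\item\label{item:core} There is a nonempty $A$-invariant convex subcomplex $Y$, called a \emph{core} for $A$, such that both halfspaces of every hyperplane crossing $Y$ are $A$-deep.
\end{enumerate}
\end{lem}
\begin{proof}
In \ref{item:shallow}, local finiteness implies that the orbit of $\fh$, respectively of each vertex, is finite. Finite orbits of $A$ are singletons.

For \ref{item:core}, the convex hull of an orbit has finitely many orbits of hyperplanes.
Choose a nonempty invariant convex subcomplex $Y$ with as few orbits of hyperplanes as possible.
Suppose that $\hat\fh$ crosses $Y$ and $\fh$ is not deep.
We will contradict minimality by showing that $Y\cap\bigcap_{a\in A}a\fh^*$ is nonempty.
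This follows from \ref{item:shallow} if $\fh^*$ is not deep, so assume that it is deep.
Each vertex lies in only finitely many translates of $\fh$, by local finiteness.
Take a vertex $y\in Y$ that lies in the fewest.
If $y\in a\fh$, let $y'\in Y$ be the gate of $y$ in $a\fh^*$.
A halfspace that contains $y'$ but not $y$ contains $a\fh^*$, so it is deep and is not a translate of $\fh$.
Thus $y'$ lies in fewer translates of $\fh$ than $y$ does, which is impossible.
\end{proof}

\begin{lem}\label{lem:commute}
Suppose that $f$ skewers $\fh$.
\begin{enumerate}
\item\label{item:centralizer} A group that commutes with $f$ and has no proper finite-index subgroups fixes $\fh$.
\item\label{item:factor} If $f=aa'=a'a$, then $a$ or $a'$ skewers $\fh$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a vertex $x$. Every halfspace skewered by $f$ has an $\langle f\rangle$-translate that separates $x$ from $fx$.
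So these halfspaces form a finite number $d$ of $\langle f\rangle$-orbits, each of them infinite.
The centralizer of $f$ therefore acts on them through the residually finite group $\Z\wr\mathrm{Sym}(d)$, which gives \ref{item:centralizer}.
For \ref{item:factor}, we have $a^{d!}\fh=f^p\fh$ and $(a')^{d!}\fh=f^q\fh$ with $p+q=d!$, and one of $p,q$ is positive.
\end{proof}

The following lemma is our tool for forcing hyperplane stabilizers to be large.

\begin{lem}\label{lem:chain}
Let $K$ act on $Z$, let $\Theta$ be a connected graph, and let $f\in K$ also act on $\Theta$.
For each vertex $v$ of $\Theta$ let $A_v<K$ be finitely generated with no proper finite-index subgroups.
Suppose that $fA_vf^{-1}=A_{fv}$, and that $A_v$ commutes with $A_{v'}$ whenever $v,v'$ are adjacent.
Then every halfspace skewered by $f$ is fixed by some $A_v$.
\end{lem}
\begin{proof}
Suppose that $f$ skewers $\fh$ and no $A_v$ fixes $\fh$.
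Then for each $v$ at least one of $\fh,\fh^*$ is $A_v$-deep.
If $v,v'$ are adjacent then $\fh,\fh^*$ are not both $A_vA_{v'}$-deep.
Otherwise an element of $A_vA_{v'}$ would skewer $\fh$, so by Lemma \ref{lem:commute} one of the two groups would contain an element skewering $\fh$, and the other would fix $\fh$.

As $\Theta$ is connected, one halfspace $\mathfrak{k}\in\{\fh,\fh^*\}$ is deep for every $A_v$, and $\mathfrak{k}^*$ is deep for none.
So every core for every $A_v$ lies in $\mathfrak{k}$.
If $Y$ is a core for $A_v$, then $f^jY$ is a core for $A_{f^jv}$.
Hence $\mathfrak{k}$ contains an $\langle f\rangle$-orbit, a contradiction.
\end{proof}

For the rest of the paper we fix a torsion-free simple group $\G$ acting freely and cocompactly on a product $T_1\times T_2$ of regular locally finite trees, as constructed by Burger--Mozes \cite[Theorem 6.4]{BM00}.
Let $\overline{\G}^{\,i}$ be the closure of the image of $\G$ in $\mathrm{Aut}(T_i)$.
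In their examples the vertex stabilizers of $\overline{\G}^{\,i}$ are transitive on $\partial T_i$.
Edges in the $T_1$-direction are \emph{horizontal} and the others are \emph{vertical}.

The product contains a doubly periodic flat $\Pi$.
To see this, take a geodesic that alternates between horizontal and vertical edges and has periodic image in the quotient.
Pushing it across the squares on one side is an invertible operation that preserves the period, so it eventually reproduces the same image.
Fix a vertex $o=(o_1,o_2)\in\Pi$, and elements $g_1,g_2\in\G$ that translate $\Pi$ horizontally and vertically by the same distance $\lambda$.
Let $\G_i$ be the stabilizer of $o_i$ in $\G$. It acts cocompactly on $T_{3-i}$.

\begin{lem}\label{lem:generate}
If $\G'$ has finite index in $\G_i$ and $g\in\G$ is hyperbolic on $T_i$, then $\langle\G',g\rangle=\G$.
\end{lem}
\begin{proof}
The closure of $\G'$ has finite index in a vertex stabilizer of $\overline{\G}^{\,i}$, so its orbits on $\partial T_i$ are open.
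Hence the limit set of $\langle\G',g\rangle$ contains a neighborhood of the attracting point of $g$, and applying negative powers of $g$ shows that it is all of $\partial T_i$.
Being finitely generated, $\langle\G',g\rangle$ is cocompact on $T_i$.
As $\G'$ fixes $o_i$ and is cocompact on $T_{3-i}$, the group $\langle\G',g\rangle$ is cocompact on $T_1\times T_2$.
So it has finite index in $\G$, and $\G$ is simple.
\end{proof}

Apart from bounding the dimension, the factor system is used only in the next lemma.
Recall that, for convex subcomplexes $Y$ and $E$, the hyperplanes crossing $\fg_Y(E)$ are those crossing both $Y$ and $E$, and that $\fg_Y(E)$ is parallel to $\fg_E(Y)$.

\begin{lem}\label{lem:gates}
Let $y$ be a vertex of a convex subcomplex $Y\subset Z$.
Only finitely many subcomplexes of the form $\fg_Y(E)$, with $E$ a combinatorial hyperplane, contain $y$.
\end{lem}
\begin{proof}
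Let $y\in P=\fg_Y(E)$.
By local finiteness we may assume that $P$ has diameter at least $\max(\xi,1)$.
Take a geodesic $y_0,\dots,y_m=y$ with $y_0=\fg_E(y)$, and let $P_j$ be the parallel copy of $P$ through $y_j$.
Let $E'_j\supset P_j$ be the combinatorial hyperplane through $y_j$ that comes from the edge $y_{j-1}y_j$.
Put $E_0=E$ and $E_j=\fg_{E'_j}(E_{j-1})$.
By induction $P_j\subset E_j\in\fF$, and every hyperplane crossing $E_j$ crosses $E$.
So $E_m\cap Y$ contains $P$ and is crossed by the same hyperplanes, which means that $P=E_m\cap Y$.
There are at most $\Delta$ choices for $E_m$.
\end{proof}

We need two results from \cite{CFI16} about a finite-dimensional CAT(0) cube complex $Y$.
The first is \cite[Theorem 1.5]{CFI16}: if $Y$ is irreducible, then an essential action on $Y$ of an irreducible lattice in a product of locally compact groups, with no finite orbit in $Y$ or its visual boundary, extends continuously to the product and factors through one factor.
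The second is Caprace's \cite[Theorem B.1]{CFI16}: the stabilizer of a point in the Roller compactification of $Y$ is (locally elliptic)-by-(finitely generated virtually abelian).

\begin{prop}\label{prop:spread}
Let $\G$ act on $Z$, and let $g\in\G$ be hyperbolic on both $T_1$ and $T_2$.
If $g$ fixes a halfspace $\fh$, then $\G$ fixes $\fh$.
\end{prop}
\begin{proof}
Let $Y$ be a core for $\G$.
The irreducible factors of $Y$ are canonical \cite[Proposition 2.6]{CS11}, so $\G$ preserves each factor $Y'$ and acts essentially on it.

We claim that $\G$ has no finite orbit in the visual boundary of $Y'$.
Such an orbit would be a fixed point.
Take a ray from a vertex to this point, and a halfspace $\mathfrak{k}$ that the ray enters.
The distance from the ray to $\hat{\mathfrak{k}}$ tends to infinity, so the ray eventually lies in any given $\G$-translate of $\mathfrak{k}$.
These translates therefore define a $\G$-fixed point in the Roller compactification of the cube complex dual to $\G\cdot\hat{\mathfrak{k}}$.
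By Caprace's theorem $\G$ fixes a point of that complex.
But some element of $\G$ skewers $\mathfrak{k}$, so the claim holds.

By superrigidity, the action on each $Y'$ extends continuously to $\overline{\G}^{\,1}$ or $\overline{\G}^{\,2}$.
The image of $\G_i$ in $\overline{\G}^{\,i}$ has compact closure.
Grouping the factors, we get an invariant splitting $Y=Y_1\times Y_2$ such that $\G_i$ has finite orbits on $Y_i$. Either factor may be a point.

Let $E$ be the combinatorial hyperplane of $\hat\fh$ that lies in $\fh$.
Write $\fg_Y(E)=F_1\times F_2$, and pick vertices $y_i\in F_i$.
Both $F_1$ and $F_2$ are $g$-invariant.
For $\gamma\in\G_1$, the subcomplex
$$\gamma F_1\times\{y_2\}=\fg_{Y_1\times\{y_2\}}(\gamma E)$$
meets the finite set $\G_1y_1\times\{y_2\}$.
By Lemma \ref{lem:gates}, a finite-index subgroup of $\G_1$ preserves $F_1$, so $\G$ preserves $F_1$ by Lemma \ref{lem:generate}.
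Likewise $\G$ preserves $F_2$.
Thus $\fg_Y(E)$ is a $\G$-invariant set within bounded distance of $\hat\fh$, and Lemma \ref{lem:core}\ref{item:shallow} applies.
\end{proof}

\section{Example with no faithful action}\label{sec:example}

Let $N=(T_1\times T_2)/\G$, based at the image of $o$.
Let $w$ be the horizontal, cyclically reduced loop of length $\lambda$ in $N$ that represents $g_1$.
By Lemma \ref{lem:generate} we can generate $\G$ by distinct nontrivial elements $s_1,\dots,s_n$ of $\G_1\cup\G_2$.
Each $s_\nu$ is represented by a reduced loop that is entirely horizontal or entirely vertical.
We use the same symbol for a loop and the group element it represents.
We now build complexes $X_0\subset X_1\subset X_2$.

\medskip
\noindent\textbf{The complex $X_0$.}
Let $M$ be a copy of $\G$ acting on $T_1\times T_2$, with generators $m_1,\dots,m_n$ corresponding to the $s_\nu$.
Choose a finite convex subcomplex $Q\subset T_1\times T_2$ that contains $o$ and all the $m_\nu o$.
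For $v=(m,i)\in M\times\{1,2\}$ put $Q_v=mQ$.
Let $\Theta$ be the bipartite graph on $M\times\{1,2\}$ in which $v=(m,1)$ and $v'=(m',2)$ are adjacent if $Q_v\cap Q_{v'}\neq\emptyset$.
This graph is connected, and $M$ acts on it.

Take a copy $N_v$ of $N$ for each $v$, and let $N_*=N\vee N\vee N$.
In the product $(T_1\times T_2)\times N_*\times\prod_vN_v$, let $W$ be the union of the subcomplexes
$$(T_1\times T_2)\times N_*,\qquad Q_v\times N_v,\qquad (Q_v\cap Q_{v'})\times N_v\times N_{v'}\quad(v,v'\text{ adjacent}),$$
where omitted coordinates are at the base points.
Its edges are \emph{base edges}, \emph{$*$-edges} or \emph{$v$-edges}, according to the coordinate that varies.
Two edges at a vertex span a square in exactly the following cases.
\begin{enumerate}[label=(\alph*)]
\item They are a horizontal and a vertical edge of the same factor. For $*$-edges, they must lie in the same copy of $N$.
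\item One is a base edge and the other is a $*$-edge.
\item One is a $v$-edge and the other is a base edge that projects into $Q_v$.
\item One is an $(m,1)$-edge and the other is an $(m',2)$-edge.
\end{enumerate}
Since the $Q_v$ are convex, edges that pairwise span squares span a cube.
So $W$ is non-positively curved.

The group $M$ acts freely and cocompactly on $W$.
Let $X_0$ be $W/M$ with two circles $z_1,z_2$ of length $3\lambda$ attached at the image of $o$, and put $K=\pi_1X_0$.
This group contains $M$, the group $C=\pi_1N_*$, and the groups $A_v=\pi_1N_v$, where $N_v$ is joined to the base point through $T_1\times T_2$.
By construction $C$ commutes with $M$, we have $mA_vm^{-1}=A_{mv}$ for $m\in M$, and $A_v$ commutes with $A_{v'}$ when $v,v'$ are adjacent.

Let $b_1,b_2,c$ be the copies of $w$ in the three parts of $N_*$.
For $i=1,2$, let $a_i$ be the copy of $w$ in $\{o\}\times N_{(1,i)}$, and let $\kappa_i$ be a circle labeled by
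$$k_i=b_i^{n+3}a_ib_i^{-1}a_i^{-1}.$$
The four points where its label changes between $a_i^{\pm1}$ and $b_i^{\pm1}$ are its \emph{corners}.
For $1\leq\nu\leq n+2$, let $u_\nu\in\kappa_i$ be the point reached after reading $b_i^\nu$.
Form a graph $R_i$ by attaching to $\kappa_i$, at each $u_\nu$, a loop labeled by the path $\alpha_\nu$ in the table below.
The row $\beta_\nu$ is used later.
$$
\begin{array}{c|ccc}
 & \nu\leq n & \nu=n+1 & \nu=n+2\\ \hline
\alpha_\nu & z_im_\nu z_i & z_i & ca_ic\\
\beta_\nu & ts_\nu t & t & t
\end{array}
$$
The labels define a map $R_i\to X_0$, which is a local isometry by (a)--(d).
Put $H_i=\pi_1R_i<K$.

\medskip
\noindent\textbf{The complex $X_1$.}
Let $\Pi_i$ be a copy of the torus $\Pi/\langle g_1^{n+4},g_2^2\rangle$.
Embed $\kappa_i$ in $\Pi_i$ as the staircase that starts at $o$ and reads $g_1^{n+3},g_2,g_1,g_2$ in turn.
The staircase turns precisely at the corners of $\kappa_i$.
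There is a local isometry
$$\kappa_i\times Q\longrightarrow Q\times(N_*\vee N_{(1,i)})\subset W\longrightarrow X_0.$$
We obtain $X_1$ from $X_0$ by attaching $\Pi_i\times Q$ along this map, for $i=1,2$.
The staircase is not locally convex in the torus, so the link condition needs to be checked.

\begin{lem}\label{lem:npc}
$X_1$ is non-positively curved.
Moreover, if $D_i=\Pi_i\cup_{\kappa_i}R_i$, then the map $D_i\to X_1$ that sends $\Pi_i$ to $\Pi_i\times\{o\}$ is a local isometry.
\end{lem}
\begin{proof}
Only links of vertices of $X_0$ are in question.
We lift such a vertex to $W$, where the attaching maps lift to one copy of $\kappa_i\times Q_v$ for each $v=(m,i)$.
Each preimage $(y,x)\in\kappa_i\times Q_v$ of the vertex adds to its link a \emph{block}, namely the join of a 4-cycle with the link of $x$ in $Q_v$.
The 4-cycle has two old vertices $e,e'$, which are the directions of $\kappa_i$ at $y$, and two new vertices.
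If $y$ is not a corner, then $e,e'$ are opposite in the 4-cycle.
If $y$ is a corner, then the block joins them by a \emph{new edge}.
In this case one of them, say $e$, is an end of $w$ in $N_v$, and $e'$ is an end of $b_i$.
The four corners give four different pairs of ends, so no pair is joined twice.
Thus the link is simplicial and each block is a full subcomplex.

A clique that contains a new vertex lies in a block, and a clique with no new vertices or new edges lies in the old link.
So consider a clique of old vertices that contains a new edge $ee'$ as above, and let $e''$ be a third vertex of it.
If $e''$ were a $*$-edge, it would be joined to $e$ by a new edge and to $e'$ by an old one, so it would be both horizontal and vertical.
If $e''$ were a $v'$-edge, it would be joined to $e'$ by a new edge, so it would be horizontal with $v'=(m',i)$, and then it could not be joined to $e$.
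Hence $e''$ is a base edge, and it lies in $Q_v$ by (c).
The clique therefore lies in a block.
Blocks and the old link are flag, so the link is flag.

For the second claim, the 4-cycles are full subcomplexes of the links, and every new edge involves an end of $b_1$ or $b_2$ and a $v$-edge.
So the two directions of $\alpha_\nu$ at an interior vertex remain non-adjacent.
At $u_\nu$, the two ends of $\alpha_\nu$ are ends of $z_i$ or of $c$, so they are adjacent neither to each other nor to the 4-cycle.
\end{proof}

\noindent\textbf{The complex $X_2$.}
For $i=1,2$, take a copy of $N\vee t$, where $t$ is a circle of length $3\lambda$, and call its fundamental group $B_i\cong\G*\Z$.
Map $D_i$ to $N\vee t$ by the natural map $\Pi_i\to N$, and by sending the loop $\alpha_\nu$ to $\beta_\nu$.
This makes sense because $u_\nu$ maps to the base point and $\alpha_\nu,\beta_\nu$ have equal length.
The map is a local isometry, since every $\beta_\nu$ begins and ends with $t$.

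Let $X_2$ be the graph of spaces in which $X_1$ is joined to these two copies of $N\vee t$ by the cylinders $D_i\times[0,1]$.
The attaching maps are local isometries, so $X_2$ is a compact non-positively curved cube complex, of dimension at most six.
Thus $G_0=\pi_1X_2$ is torsion-free and cubulated.
We have $\pi_1D_i=H_i*_{\langle k_i\rangle}\Z^2$, so van Kampen's theorem gives
\begin{equation}\label{eq:amalgam}
G_0=B_1*_{H_1}K*_{H_2}B_2,
\end{equation}
where $H_i$ embeds in $B_i$ by
\begin{equation}\label{eq:relations}
k_i=g_1^{n+4}g_2^2,\qquad b_i^\nu\alpha_\nu b_i^{-\nu}=g_1^\nu\beta_\nu g_1^{-\nu}\quad(1\leq\nu\leq n+2).
\end{equation}

\begin{thm}\label{thm:Mtrivial}
In every action of $G_0$ on a locally finite CAT(0) cube complex with a factor system, the subgroup $M$ acts trivially.
\end{thm}
\begin{proof}
Suppose that some $f\in M$ skewers a halfspace $\fh$.
By Lemma \ref{lem:chain}, some $A_{(m,i)}$ fixes $\fh$.
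Replacing $f$ and $\fh$ by $m^{-1}fm$ and $m^{-1}\fh$, we may assume that $m=1$.
By Lemma \ref{lem:commute}\ref{item:centralizer}, $C$ also fixes $\fh$.
So the stabilizer $\Sigma$ of $\fh$ contains $a_i$, $b_i$ and $c$, and therefore $k_i=g_1^{n+4}g_2^2$.
By Proposition \ref{prop:spread}, $\Sigma$ contains the free factor $\G$ of $B_i$.

Now apply \eqref{eq:relations}.
The relation for $\nu=n+2$ gives $t\in\Sigma$, the relation for $\nu=n+1$ then gives $z_i\in\Sigma$, and the remaining ones give $m_1,\dots,m_n\in\Sigma$.
Hence $f\in\Sigma$, a contradiction.

So no element of $M$ skewers a halfspace.
A core for $M$ is then a single vertex, and $M$ acts trivially by Lemma \ref{lem:core}\ref{item:shallow}.
\end{proof}

\section{Hierarchical hyperbolicity of the example}\label{sec:HHG}

We use the axioms and notation for HHG's from \cite[Definitions 2.1 and 2.4]{ABR}.
We require finitely many orbits of domains, as in \cite{BHS19}.
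A structure has \emph{clean containers} if the container of the domains orthogonal to $U$ can always be chosen orthogonal to $U$.

\begin{lem}\label{lem:KHHG}
The groups $K$, $B_1$ and $B_2$ are HHG's with clean containers.
\end{lem}
\begin{proof}
We first assign finitely many \emph{types} to the edges of the universal cover $\widetilde X_0$, not equivariantly.
Finitely color the edges of $T_1\sqcup T_2$ so that the two trees use different colors, and distinct edges within distance $\mathrm{diam}(Q)+1$ have different colors.
This colors the edges of $T_1\times T_2$.
Finitely color the vertices of $\Theta$ so that distinct $v,v'$ have different colors whenever $Q_v\cap Q_{v'}\neq\emptyset$.

The type of a base edge is its color.
The type of a $*$-edge records its copy of $N$ and whether it is horizontal.
The type of a $v$-edge, for $v=(m,i)$, records $i$, the color of $v$, the set of edge colors in $Q_v$, and whether it is horizontal.
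The edges of $z_1,z_2$ get one further type.
Opposite edges of a square have the same type.
By (a)--(d), there is an adjacency relation on types such that two edges at a vertex span a square if and only if their types are adjacent.

For a set $J$ of types, call a component of the subcomplex spanned by the vertices and the edges with types in $J$ a \emph{$J$-residue}.
Residues are convex, and each vertex lies in boundedly many.
A combinatorial hyperplane coming from an edge of type $\tau$ is a residue for the types adjacent to $\tau$.
An edge can be pushed through squares along any path whose types are all adjacent to its own.
It follows that parallel copies of residues are residues.
It also follows that the gate of a $J'$-residue in a $J$-residue is a residue, for those types in $J\cap J'$ that are adjacent to all types on a shortest path between the two.
So the residues form a factor system.

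The smallest family that contains $\widetilde X_0$ and the combinatorial hyperplanes, and is closed under gates and parallelism, consists of residues.
It is therefore a $K$-invariant factor system.
It makes $K$ a HHG \cite{BHS17,BHS19}, with clean containers by \cite{HS20} (see also \cite[Section 7]{ABD21}).
The same argument applies to $N\vee t$, with three types.
\end{proof}

Recall that a subgroup is \emph{stable} if it is hyperbolic, undistorted and Morse.

\begin{lem}\label{lem:malnormal}
The subgroups $H_1,H_2<K$ are stable and form a malnormal collection.
\end{lem}
\begin{proof}
Each elevation $\widetilde R$ of $R_i$ is a convex subtree of $\widetilde X_0$.
Call a vertex of $R_i$ a \emph{junction} if the label changes there between $a_i^{\pm1}$ and $b_i^{\pm1}$ or $c^{\pm1}$.
There is a constant $r$ such that each reduced path of length $r$ in $R_i$ contains an edge of $z_i$ or passes through a junction.
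A hyperplane dual to an edge of $z_i$ crosses no hyperplane.
The carriers of the two hyperplanes at a junction intersect in a copy of $Q$, by (a)--(d).
So they are both crossed by at most $q$ hyperplanes, where $q$ is the number of hyperplanes of $Q$.

Let $x,y$ be vertices whose gates in $\widetilde R$ are at distance at least $r$.
A hyperplane that separates both $x$ and $y$ from $\widetilde R$ crosses all hyperplanes that separate the gates, so there are at most $q$ of them.
Hence $d(x,y)\geq d(x,\widetilde R)-q$.
This shows that $\widetilde R$ is contracting, and therefore Morse \cite{ACGH17}.
So the free group $H_i$ is stable.

For malnormality, suppose that $h\neq1$ lies in the conjugates of $H_i$ and $H_{i'}$ that correspond to elevations $\widetilde R$ and $\widetilde R'$.
The axes $\ell\subset\widetilde R$ and $\ell'\subset\widetilde R'$ of $h$ are parallel, and we claim that they are equal.
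This is clear if $\ell$ contains an edge of $z_i$.
Otherwise $\ell$ passes through a junction, so a shortest path from there to $\ell'$ consists of base edges in a copy of $Q$.
Project to $W$.
The edge of $a_i$ at this junction becomes a $v$-edge lying over $mo\in T_1\times T_2$, where $v=(m,i)$.
The parallel edge of $\ell'$ is a $v$-edge for the same $v$, so it also lies over $mo$.
The path is therefore trivial, which proves the claim.

It remains to see that a bi-infinite reduced path in $R_1\sqcup R_2$ is determined by its image in $X_0$, for then the two elevations coincide.
It is enough to determine the path at one point.
If it passes through a junction, then the pair of directions there identifies the junction.
If it contains $(z_im_\nu z_i)^{\pm1}$, then this subpath identifies $i$, the sign and $\nu$.
If neither happens, then it winds around the loop labeled $z_i$.
\end{proof}

\begin{lem}\label{lem:prepare}
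$K$ has a HHG structure $\fS$, with maximal domain $S$, in which every coset $P=gH_i$ is a domain.
Each such $P$ is transverse to all domains other than $P$ and $S$, and $\pi_P$ restricts to a quasi-isometry $P\to\cC P$.
\end{lem}
\begin{proof}
Start with the structure from Lemma \ref{lem:KHHG} and maximize it, as in \cite[Theorem 3.7]{ABD21}.
This changes the top-level hyperbolic space, and retains those non-maximal domains $U$ for which both factors of the standard product region $\mathbf F_U\times\mathbf E_U$ are unbounded.
It also adds auxiliary domains, with uniformly bounded hyperbolic spaces, to serve as containers.
By \cite[Theorem B]{ABD21}, the stable subgroups $H_i$ quasi-isometrically embed in the new top-level space and have uniformly bounded projections to all other domains.

An almost malnormal collection of Morse subgroups of a HHG is hyperbolically embedded \cite[Theorem 8.1]{RST23}.
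So we may add the cosets of $H_1,H_2$ as domains by \cite[Theorem 1.5 and Construction 3.1]{ABR}.
In that construction $\cC P$ is the convex hull of the image of $P$ in the top-level space, no orthogonality is added, and distinct cosets are transverse.
An old domain can be nested in $P$ only if $P$ has unbounded projection to some non-maximal old domain, which does not happen here.

This gives everything we need, except that the auxiliary domains might form infinitely many orbits (see \cite[Remark 2.5]{ABR}).
We delete them, which can only affect the large links and container axioms.
In a list supplied by the large links axiom, replace each auxiliary domain by its own list, which has bounded length, and repeat. This terminates by finite complexity.
For containers, let $U,V$ be orthogonal retained domains nested in $U'$, and let $V'$ be the original clean container of $U$ in $U'$.
Then $V\sqsubseteq V'\perp U$, so $\mathbf F_{V'}$ and $\mathbf E_{V'}$ are unbounded and $V'$ is retained.
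\end{proof}

The combination theorems of \cite{BHS19,BR20,Spr} ask the edge groups to be compatible with the structures on both sides, and $H_i<B_i$ is not of that kind.
The next proposition needs no compatibility on the side of $B_i$.
Its proof follows the pattern of \cite[Theorems 8.6 and 9.1]{BHS19}.

\begin{prop}\label{prop:combine}
Let $K$, $H_1$, $H_2$ be as in Lemma \ref{lem:prepare}, and let $H_i$ be embedded in a HHG $B_i$ for $i=1,2$.
Then $\Lambda=B_1*_{H_1}K*_{H_2}B_2$ is a HHG.
\end{prop}
\begin{proof}
Write $\alpha\approx\beta$ if $\alpha\cup\beta$ has uniformly bounded diameter.
For each coset $P$ of $H_i$, identify $\cC P$ with $P$, carrying the word metric of $H_i$.
Partial realization gives $x\in K$ with $\pi_U(x)\approx\rho^{H_i}_U$ for all $U\neq H_i$.
Translating $x$ shows that
\begin{equation}\label{eq:cosets}
\pi_U(P)\approx\rho^P_U\qquad\text{for all }U\in\fS\setminus\{P\}.
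\end{equation}

View the vertices of the Bass--Serre tree as the cosets in $\Lambda$ of $K$ (\emph{white}) and of $B_1,B_2$ (\emph{black}), and its edges as the cosets of $H_1,H_2$.
Each vertex $v$ carries a translate $\fS_v$ of the given structure, with maximal domain $S_v$.
The edges at a white vertex $v$ are domains of $\fS_v$.
The inclusion of an edge in a black vertex is uniformly Lipschitz and uniformly proper.
For $x\in\Lambda$ write $\bar x$ for the white vertex $xK$.

\medskip
\noindent\emph{Domains.}
Let $\fT_v=\fS_v$ if $v$ is black.
If $v$ is white, let $\fT_v$ be $\fS_v$ with $S_v$ and the edges at $v$ removed.
The new index set consists of all the $\fT_v$ and a new maximal domain $\hat S$.
Each $\fT_v$ keeps its relations, spaces and relative projections, and domains at different vertices are transverse.

To define $\cC\hat S$, take the spaces $\cC S_v$ for $v$ white, and one point for each black vertex.
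For each edge $P$, with white end $v$, equivariantly cone off an orbit of the stabilizer of $P$ in $\cC S_v$, using the black end of $P$ as cone point.
These orbits are uniformly bounded by \eqref{eq:cosets}.
So $\cC\hat S$ is a tree of uniformly hyperbolic pieces meeting at cut points, and it is hyperbolic.

\medskip
\noindent\emph{Projections.}
Define a subset $p_v(x)\subset v$ as follows.
For $v$ white, it is $\{x\}$ if $v=\bar x$, and otherwise it is the first edge of $[v,\bar x]$.
For $v$ black, let $P=vv'$ be the first edge of $[v,\bar x]$, and put $p_v(x)=\pi_P(p_{v'}(x))\subset P$.
Set $\pi_U(x)=\pi_U(p_v(x))$ for $U\in\fT_v$, and $\pi_{\hat S}(x)=\pi_{S_{\bar x}}(x)$.
These sets are uniformly bounded by \eqref{eq:cosets}, and for $x\in v$ they coarsely agree with the old projections.

Let $u\neq v$ be a black vertex and let $V\in\fT_v$.
Then $\pi_V(u)$ is uniformly bounded, and
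\begin{equation}\label{eq:cut}
\pi_V(x)\approx\pi_V(u)\qquad\text{whenever }u\in[v,\bar x].
\end{equation}
Indeed, let $v_0$ be the first white vertex of $[v,u]$, and let $P'$ be the next edge.
If $x\in u$ or $u\in[v,\bar x]$, then $p_{v_0}(x)\subset P'$, and \eqref{eq:cosets} applies.

Now let $U\in\fT_u$, where $u$ has either color.
Put $\rho^U_{\hat S}=\rho^U_{S_u}$ if $u$ is white, and $\rho^U_{\hat S}=u$ if $u$ is black.
For $V\in\fT_v$ with $v\neq u$, put
$$\rho^U_V=\begin{cases}\pi_V(\rho^U_P)&\text{if $u$ is white and is joined to $v$ by an edge $P$,}\\ \pi_V(u)&\text{otherwise.}\end{cases}$$
These sets are uniformly bounded by \eqref{eq:cut}.

All of this is equivariant, with finitely many orbits of domains, and the complexity is finite.
Containers are inherited, since no member of $\fT_v$ is nested in an edge.
The projections are coarsely onto.
To see that they are coarsely Lipschitz, it suffices to compare nearby points of a single vertex $u$.
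If $u$ is white we use the old projections in $\fS_u$, and if $u$ is black we also use the boundedness of $\pi_V(u)$.

\medskip
\noindent\emph{Partial realization.}
A pairwise orthogonal family other than $\{\hat S\}$ lies in a single $\fT_u$.
A realization point for it in $u$ still works, by the definition of the sets $\rho^U_V$ and $\rho^U_{\hat S}$.

\medskip
\noindent\emph{Consistency.}
The condition on nested triples is inherited or holds by definition.
Let $U\in\fT_u$ and $V\in\fT_v$ with $u\neq v$, and let $x\in\Lambda$.
If a black vertex lies strictly between $u$ and $v$, then it lies on $[v,\bar x]$ or on $[u,\bar x]$.
So \eqref{eq:cut} gives $\pi_V(x)\approx\rho^U_V$ or $\pi_U(x)\approx\rho^V_U$.

Otherwise there is a white vertex $v_0$ that is equal or adjacent to each of $u,v$.
If $u\neq v_0$ lies on $[v_0,\bar x]$, then \eqref{eq:cut} again gives $\pi_V(x)\approx\rho^U_V$, and symmetrically for $v$.
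In the remaining case, let $\bar U\in\fS_{v_0}$ be $U$ if $u=v_0$ and the edge $uv_0$ if not, and define $\bar V$ similarly.
Pick $x'\in p_{v_0}(x)$.
Up to bounded error, $\pi_U(x)$ and $\rho^V_U$ are the images of $\pi_{\bar U}(x')$ and $\rho^{\bar V}_{\bar U}$ under a coarsely Lipschitz map $\cC\bar U\to\cC U$, and likewise for $V$.
So consistency for the transverse pair $\bar U,\bar V$ gives what we need.

\medskip
\noindent\emph{Bounded geodesic image and large links.}
Only $\hat S$ needs attention.
Let $x,y\in\Lambda$.
A geodesic from $\pi_{\hat S}(x)$ to $\pi_{\hat S}(y)$ passes through every black vertex of $[\bar x,\bar y]$.
For every white $v\in[\bar x,\bar y]$, it fellow travels a geodesic of $\cC S_v$ between the projections of $p_v(x)$ and $p_v(y)$.
In particular,
\begin{equation}\label{eq:sum}
\sum_{v\in[\bar x,\bar y]\text{ white}}\bigl(1+d_{S_v}(p_v(x),p_v(y))\bigr)
\end{equation}
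is bounded by a linear function of $d_{\hat S}(x,y)$.

Suppose that $U\in\fT_u$ and $d_U(x,y)$ is large.
Then either $u\in[\bar x,\bar y]$, or $u$ is joined by an edge $P$ to a white $v\in[\bar x,\bar y]$ and $d_P(p_v(x),p_v(y))$ is large.
If $u$ is a black vertex of $[\bar x,\bar y]$, the geodesic passes through $\rho^U_{\hat S}$.
In the other cases it passes close to $\rho^U_{\hat S}$, by bounded geodesic image for $U$ in $\fS_u$ or for $P$ in $\fS_v$.

For large links, take the old list for points of $p_v(x)$ and $p_v(y)$ at each white $v\in[\bar x,\bar y]$.
Replace each edge in these lists by the domain $S_u$ of its black end $u$, and add $S_u$ for each black $u\in[\bar x,\bar y]$.
The resulting list has the required property, and its length is linearly bounded in terms of \eqref{eq:sum}.

\medskip
\noindent\emph{Uniqueness.}
Suppose that $d_U(x,y)\leq r$ for all domains $U$. Here ``bounded'' will mean bounded in terms of $r$.
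Then \eqref{eq:sum} is bounded, and so is the length of $[\bar x,\bar y]$.
For each black $u$, the distance in $u$ between $p_u(x)$ and $p_u(y)$ is bounded, by uniqueness for $\fS_u$.

Let $v\in[\bar x,\bar y]$ be white.
Put $x_v=x$ if $v=\bar x$, and otherwise choose $x_v\in\pi_P(p_v(y))$, where $P=p_v(x)$.
Define $y_v$ symmetrically.
Then $x_v$ and $y_v$ have boundedly close projections to every domain of $\fS_v$.
For $S_v$ and the members of $\fT_v$ this is our assumption.
For the edges on $[\bar x,\bar y]$ it follows from the choice of $x_v$ and $y_v$.
For any other edge, it follows from the bound in its black end and uniform properness.
So $d(x_v,y_v)$ is bounded.
Finally, if $v,u,v'$ are consecutive on $[\bar x,\bar y]$ with $u$ black, then $y_v\in p_u(x)$ and $x_{v'}\in p_u(y)$, so $d(y_v,x_{v'})$ is bounded.
Adding up these distances bounds $d(x,y)$.
\end{proof}

Applying Proposition \ref{prop:combine} to \eqref{eq:amalgam}, we obtain the following.

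\begin{thm}\label{thm:G0HHG}
$G_0$ is a hierarchically hyperbolic group.
\end{thm}

\begin{remk}
By Theorems \ref{thm:Mtrivial} and \ref{thm:G0HHG}, the group $G_0$ is already a cubulated HHG none of whose cubulations has a factor system.
The structure coming from the factor system of $\widetilde X_0$ has a proper domain for each combinatorial hyperplane that runs along the axis of $k_i$.
Maximization discards these domains because their orthogonal complements are bounded.
A factor system has no such freedom, since it must contain every nontrivial combinatorial hyperplane.
\end{remk}

\section{Example with only trivial actions}\label{sec:trivial}

Let $F$ be a free product of finitely many groups, and let $G$ be its quotient by a finite set of relators that satisfies the $C'(1/8)$ condition over $F$.
We use the following facts.
The free factors embed in $G$ \cite[Corollary V.9.4]{LS77}, and $G$ is hyperbolic relative to them \cite{Pan99}.
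If the factors are torsion-free and no relator is a proper power, then $G$ is torsion-free \cite[Theorem V.10.1]{LS77}.
If the factors are cubulated, then so is $G$ \cite[Theorem 1]{MS17}.
If the factors are HHG's, then so is $G$ \cite[Theorem 9.1]{BHS19}.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:embed}]
Let $F=G_0*G_0'*L$, where $G_0'$ is a copy of $G_0$.
Pick $1\neq u\in M$, and let $u'$ be its copy in $G_0'$.
Choose generators $x_1,\dots,x_r$ of $F$ such that each is a nontrivial element of a free factor, and none is a power of $u$ or $u'$.
Let $G$ be the quotient of $F$ by the relators
$$x_j\prod_{e=100j+1}^{100j+100}u^e(u')^e\qquad(1\leq j\leq r).$$
Read cyclically, each relator has at least 200 syllables.
One syllable involves $x_j$.
Each of the others is a power of $u$ or $u'$ whose exponent determines the relator and the position within it.
So no relator is a proper power, and pieces have at most five syllables.
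The $C'(1/8)$ condition therefore holds.

By the facts above, $G$ is infinite, cubulated, and hyperbolic relative to $\{G_0,G_0',L\}$.
It is torsion-free if $L$ is, and by Theorem \ref{thm:G0HHG} it is a HHG if $L$ is.
If $G$ acts on a locally finite CAT(0) cube complex with a factor system, then $u$ and $u'$ act trivially by Theorem \ref{thm:Mtrivial}.
The relators now show that every $x_j$ acts trivially.
This proves Theorem \ref{thm:embed}, and taking $L=\Z$ gives Theorem \ref{thm:main}.
\end{proof}

\end{document}
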